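\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} \textit{#2}\smallskip}
\newcommand{\step}[2]{\medskip\noindent STEP #1. \textit{#2}\smallskip}

\title[Partitions of highly connected digraphs]{Partitions of highly connected digraphs with bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every strongly $C(\alpha)(k_1+\dots+k_t)$-connected digraph with independence number at most $\alpha$ has a vertex partition into $t$ parts, the $i$th of which is strongly $k_i$-connected. One may also prescribe $k_i$ vertices of the $i$th part and, subject to a lower bound, its size. This answers a question of K\"uhn, Osthus and Townsend for digraphs of bounded independence number, with a bound of optimal order, and it is new for tournaments as well. We also extend the bipartition and subdivision theorems of Kim, K\"uhn and Osthus to these digraphs, again with linear bounds.
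\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partitions of highly connected digraphs}
Hajnal~\cite{Haj} and Thomassen~\cite{Th83} showed that a graph of sufficiently large connectivity can be split into two $k$-connected induced subgraphs. Thomassen asked for the same in tournaments. K\"uhn, Osthus and Townsend~\cite{KOT} obtained such a partition, into $t$ strongly $k$-connected parts, from strong connectivity $O(k^7t^4)$, and they asked whether there is a version for digraphs.

Two lines of progress followed. Kang and Kim~\cite{KK} showed that connectivity $O(k^4tq)$ suffices, even if each part has a prescribed (large) size and must contain $q$ prescribed vertices. Gir\~ao and Letzter~\cite{GL} proved the optimal bound $O(kt)$ when neither sizes nor vertices are prescribed. Partition theorems are also known for digraphs in which each vertex has boundedly many non-neighbours, see~\cite{KK,QYZ}.

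Our main result combines an optimal bound with prescribed sizes and vertices, and it holds for all digraphs of bounded independence number. Here $\alpha(D)$ is the largest size of a vertex set spanning no edge of $D$, so tournaments satisfy $\alpha(D)=1$. A vertex is \emph{$k$-attached} to a set $W$ if it has at least $k$ in-neighbours and at least $k$ out-neighbours in $W$.

\begin{theorem}\label{main}
For all $\alpha\in\N$ and $0<\varepsilon\le1$ there is $C$ such that the following holds. Let $k_1,\dots,k_t\in\N$ and $s:=k_1+\dots+k_t$. Let $D$ be a strongly $Cs$-connected digraph on $n$ vertices with $\alpha(D)\le\alpha$. Let $Q_1,\dots,Q_t\subseteq V(D)$ be disjoint sets with $|Q_i|\le k_i$, and let $n_1,\dots,n_t$ be integers with sum $n$ and with $n_i\ge\varepsilon k_in/s$. Then $V(D)$ has a partition $V_1,\dots,V_t$ such that
\begin{itemize}
\item[(i)] $D[V_i]$ is strongly $k_i$-connected, $Q_i\subseteq V_i$ and $|V_i|=n_i$ for all $i$;
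\item[(ii)] for every vertex $v$, the sum of those $k_i$ for which $v$ is $k_i$-attached to $V_i$ exceeds $s/2$.
\end{itemize}
\end{theorem}

The complete digraph on $s$ vertices shows that the connectivity has to be at least linear in $s$. Some lower bound on the $n_i$ is needed already for tournaments~\cite{KK}.

Thomassen~\cite{Th89} also conjectured that highly connected graphs have highly connected spanning bipartite subgraphs. Kim, K\"uhn and Osthus~\cite{KKO} proved that in a strongly $10^9k^6\log(2k)$-connected tournament a single bipartition serves both purposes. We extend their theorem too. We write $D[V_1,V_2]$ for the subdigraph formed by the edges with one end in each of $V_1$ and $V_2$.

\begin{theorem}\label{bip}
For every $\alpha\in\N$ there is $C$ such that, for all $k\in\N$, every strongly $Ck$-connected digraph $D$ with $\alpha(D)\le\alpha$ has a vertex partition $V_1,V_2$ for which $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are all strongly $k$-connected.
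\end{theorem}

In neither theorem can $C$ be independent of $\alpha$. Indeed, there are digraphs of arbitrarily high connectivity which are not $2$-linked~\cite{Th91}, and others which have no strongly connected spanning bipartite subdigraph~\cite{BBHY}. Our constants come from the regularity lemma and grow very quickly with $\alpha$. We do not settle the question from~\cite{KOT} for arbitrary digraphs, and our methods do not apply to Thomassen's conjecture on bipartite subgraphs of graphs.

\subsection{Subdivisions and linkages}
It was shown in~\cite{KKO} that a strongly $(k+m(h+2))$-connected tournament contains a subdivision of any digraph with $h$ vertices and $m$ edges, with prescribed branch vertices, whose removal leaves a strongly $k$-connected tournament. The case of a single edge is an analogue of Lov\'asz's path removal conjecture. Theorem~\ref{main} yields the following version, in which the product $mh$ is replaced by a sum.

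\begin{theorem}\label{subd}
For every $\alpha\in\N$ there is $C$ such that the following holds for all $k\in\N$. Let $H$ be a digraph with $h$ vertices and $m$ edges, let $D$ be a strongly $C(k+h+m)$-connected digraph with $\alpha(D)\le\alpha$, and let $\phi:V(H)\to V(D)$ be injective. Then $D$ contains a subdivision $H^*$ of $H$, in which each $u\in V(H)$ is represented by $\phi(u)$, such that $D-V(H^*)$ is strongly $k$-connected.
\end{theorem}

A digraph is \emph{$k$-linked} if it has at least $2k$ vertices and any distinct vertices $x_1,\dots,x_k$, $y_1,\dots,y_k$ can be joined by disjoint paths from $x_i$ to $y_i$. Taking $H$ to be a matching, we obtain an extension of Pokrovskiy's theorem~\cite{Pok} that linear connectivity forces a tournament to be $k$-linked.

\begin{corollary}
For every $\alpha\in\N$ there is $C$ such that every strongly $Ck$-connected digraph with independence number at most $\alpha$ is $k$-linked.
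\end{corollary}

The overall plan, to join almost dominating sets by disjoint paths, goes back to the linkage structures of~\cite{KLOP} and is used in~\cite{GL,KK,KKO,KOT}. From~\cite{GL} we take the idea of building a surplus of such structures, distributing them at random and discarding the parts which fail.

A tournament has essentially one region which all vertices reach quickly, and one from which all vertices are reached quickly. So one application of Menger's theorem joins the two. For $\alpha\ge2$ there may be several regions of each kind, and the path systems between them must be made disjoint while respecting which region is joined to which. The main new ingredient is Lemma~\ref{separate}, which achieves this at the cost of a constant factor. In Section~\ref{frames} we use it to build a structure from which Theorems~\ref{main} and~\ref{bip} follow by random colouring.

\section{Notation and tools}

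Digraphs are finite and have no loops or parallel edges, but cycles of length two are allowed. Paths and walks are directed, a path may consist of one vertex, and disjoint means vertex-disjoint. From now on \emph{$k$-connected} means strongly $k$-connected: there are more than $k$ vertices, and deleting fewer than $k$ of them leaves a strongly connected digraph. If $D[W]$ is $k$-connected, then it stays so when we add any vertices which are $k$-attached to $W$.

A \emph{$+$-neighbour} is an out-neighbour and a \emph{$-$-neighbour} is an in-neighbour. The symbol $*$ always stands for $+$ or $-$, and $N^*(v)$ is the set of $*$-neighbours of $v$. A \emph{neighbour} is a vertex of either kind. We write $e(A,B)$ for the number of edges from $A$ to $B$, and $[q]:=\{1,\dots,q\}$. An \emph{$(A,B)$-bundle} is a family $\cP$ of disjoint paths, each from a vertex of $A$ to a vertex of $B$. Its \emph{size} is the number of its paths, and $V(\cP)$ is the set of their vertices.

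We use Chernoff's bounds in the following form. Let $Z$ be a sum of independent random variables with values in $[0,1]$. If $\mathbb EZ\ge z$, then $\mathbb P(Z\le z/2)\le e^{-z/8}$. If $\mathbb EZ\le z$, then $\mathbb P(Z\ge2z)\le e^{-z/3}$.

Suppose that $\alpha(D)\le\alpha$ and that $\nu:V(D)\to[0,w]$ has total mass $y$. The Motzkin--Straus theorem~\cite{MS} gives
\begin{equation}\label{MS}
\sum_{uv\in E(D)}\nu(u)\nu(v)\ge\frac12\Big(\frac{y^2}{\alpha}-\sum_v\nu(v)^2\Big)\ge\frac12\Big(\frac{y^2}{\alpha}-wy\Big).
\end{equation}
In particular, any $r\ge2\alpha$ vertices span at least $r^2/(4\alpha)$ edges. By repeatedly removing a vertex with the most $*$-neighbours and placing it last, we can therefore order any vertex set so that, for all $r\ge2\alpha$, the $r$th vertex has at least $r/(4\alpha)$ earlier $*$-neighbours. We call this a \emph{$*$-ordering}.

The next lemma is a variant, with bounded weights, of the fact that these digraphs have bounded fractional domination number~\cite{HLNT}. Put $\theta:=1/(256\alpha^2)$.

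\begin{lemma}\label{measure}
Let $\alpha(D)\le\alpha$ and let $N$ be an integer with $128\alpha^2\le N\le|V(D)|$. For each $*$ there is a probability measure $\mu^*$ on $V(D)$ with all weights at most $1/N$ such that
\begin{itemize}
\item[(i)] fewer than $N$ vertices $v$ satisfy $\mu^*(N^*(v))<1/(4\alpha)$;
\item[(ii)] the vertices $v$ with $\mu^*(N^*(v))<\theta$ have total measure at most $1/(64\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of probability measures with all weights at most $1/N$, and put $f(\nu,\mu):=\sum_v\nu(v)\mu(N^*(v))$. By~\eqref{MS}, $f(\nu,\nu)\ge1/(4\alpha)$ for every $\nu\in\Delta$. The minimax theorem thus provides $\mu^*\in\Delta$ with $f(\nu,\mu^*)\ge1/(4\alpha)$ for all $\nu\in\Delta$. Taking $\nu$ uniform on $N$ vertices gives (i). If the set in (ii) has measure $y$, then~\eqref{MS} applied to the restriction of $\mu^*$ gives $\theta y\ge(y^2/\alpha-y/N)/2$. Hence $y\le2\alpha\theta+\alpha/N\le1/(64\alpha)$.
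\end{proof}

Put $\gamma:=1/(32\alpha)$. A pair $(A,B)$ of disjoint sets of equal size $\ell$ is \emph{$\rho$-dense} if $e(A',B')\ge\gamma|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ of size at least $\rho\ell$. Such a pair has the following two properties.
\begin{itemize}
\item[(D1)] If $B'\subseteq B$ and $|B'|\ge\rho\ell$, then all but at most $\rho\ell$ vertices of $A$ have at least $\gamma|B'|$ out-neighbours in $B'$. The analogue holds for in-neighbours in a subset of $A$.
\item[(D2)] If $A'\subseteq A$ and $B'\subseteq B$ both have size $r\ge2\rho\ell$, then there is a matching of size at least $r/2$ from $A'$ to $B'$.
\end{itemize}

\begin{lemma}\label{hubs}
For all $\alpha\in\N$ and $0<\eta<1$ there is $q$ such that for every $\rho>0$ there is $\delta>0$ with the following property. If $\alpha(D)\le\alpha$, then every $X\subseteq V(D)$ with $|X|\ge1/\delta$ contains disjoint sets, called \emph{clusters}, of a common size $\ell\ge\delta|X|$. Among them are clusters $A_1,\dots,A_q,B_1,\dots,B_q$, not necessarily distinct, such that
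\begin{itemize}
\item[(i)] all but at most $\eta|X|$ vertices of $X$ lie in a cluster $Y$ for which some $(Y,A_i)$ is $\rho$-dense;
\item[(ii)] all but at most $\eta|X|$ vertices of $X$ lie in a cluster $Y$ for which some $(B_i,Y)$ is $\rho$-dense.
\end{itemize}
\end{lemma}

It will be important that $q$ does not depend on $\rho$.

\begin{proof}
Let $q:=\lceil8\alpha\ln(2/\eta)\rceil$ and $\rho':=\min\{\rho,\eta^2/(128\alpha)\}$. Apply the directed regularity lemma~\cite{AS} to $D[X]$. It partitions all but at most $\rho'|X|$ vertices into $r$ clusters of equal size, where $1/\rho'\le r\le r_0(\rho')$, such that all but at most $\rho'r^2$ ordered pairs of clusters are $\rho'$-regular. (This means that passing to subsets of relative size at least $\rho'$ changes the edge density by at most $\rho'$.) A regular pair of density at least $2\gamma$ is $\rho$-dense.

Consider any collection of clusters with $u\ge\eta|X|/2$ vertices in total. They span at least $u^2/(4\alpha)$ edges. At most $2\rho'|X|^2\le u^2/(16\alpha)$ of these lie inside clusters or in irregular pairs, and at most $u^2/(16\alpha)$ lie in pairs of density less than $2\gamma$. So there is a cluster $A$ such that $(Y,A)$ is $\rho$-dense for at least a $1/(8\alpha)$ proportion of the clusters $Y$ in the collection. Remove these $Y$ and repeat. Starting from all clusters, after at most $q$ rounds at most $\eta|X|/2$ of their vertices remain. This gives (i), and (ii) follows in the same way.
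\end{proof}

\section{Rerouting bundles}

Given a list of bundles, the \emph{load} of a vertex is the number of bundles containing it. We will apply the following lemma with $U=V(D)$. The more general form is needed for the induction.

\begin{lemma}\label{separate}
For all integers $a\ge0$ and $q\ge1$ there is $c=c(a,q)\in\N$ with the following property. Let $D$ be a digraph, let $U\subseteq V(D)$ satisfy $\alpha(D[U])\le a$, and let $m\in\N$. For each $i\in[q]$ let $\cP_i$ be an $(A_i,B_i)$-bundle of size at least $cm$. Then the $\cP_i$ can be replaced by $(A_i,B_i)$-bundles of size $m$ in such a way that no load increases and every vertex of $U$ has load at most one.
\end{lemma}

\begin{proof}
We use induction on $a$ and, for fixed $a$, on $q$. The cases $a=0$ and $q=1$ are trivial. Let
\[m_1:=c(a,q-1)\,c(a-1,q)^2\,m\qquad\text{and}\qquad m_2:=7qm_1.\]
Choose $c$ sufficiently large in terms of $a$ and $q$, and assume that $|\cP_i|=cm$ for all $i$.

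It suffices to find $(A_i,B_i)$-bundles $\cQ_i$ of size $m_1$, with no load increased, and sets $U_1,U_2\subseteq U$ of independence number at most $a-1$, such that
\begin{equation}\label{goal}
U\cap V(\cQ_i)\cap V(\cQ_q)\subseteq U_1\cup U_2\qquad\text{for all }i<q.
\end{equation}
Indeed, we can then apply the induction hypothesis to $U$ and $\cQ_1,\dots,\cQ_{q-1}$. Afterwards, with $\cQ_q$ counted again, every vertex of $U$ of load more than one lies in $U_1\cup U_2$. Two further applications to all $q$ bundles, first with $U_1$ and then with $U_2$, finish the proof.

If $m_1$ paths of $\cP_q$ avoid $U$, then~\eqref{goal} is immediate. Otherwise choose disjoint families $\cK,\cT\subseteq\cP_q$ of paths meeting $U$, with $|\cK|=m_2$ and $|\cT|\ge cm/2$. We will obtain $\cQ_q$ from $\cK$, and the other bundles will use $\cT$ to bypass it.

For $P\in\cT$ let $f(P)$ and $g(P)$ be its first and last vertex in $U$. Let $\rho:=1/(16aq)$. By Lemma~\ref{hubs}, applied in $D[U]$, the set $\{f(P):P\in\cT\}$ contains a $\rho$-dense pair $(S,S')$ with $|S|=|S'|=\ell\ge4am_2$. Put
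\[T:=\{g(P):P\in\cT,\ f(P)\in S'\}\qquad\text{and}\qquad h:=\ell/(2a)\ge2m_2.\]
Let $U_1$ consist of the vertices of $U\setminus S$ with fewer than $2h$ neighbours in $S$. Any $a$ vertices of $U_1$ have a common non-neighbour in $S$, so $\alpha(D[U_1])\le a-1$. Define $U_2$ in the same way with $T$ in place of $S$.

We shortcut each $P\in\cK$ as follows. Let $x$ be the last vertex of $P$ with at least $h$ in-neighbours in $S$. If $x$ exists, replace the part of $P$ before $x$ by the initial segment of a path in $\cT$ up to such an in-neighbour. Next, among the remaining vertices of $P$, let $y$ be the first with at least $h$ out-neighbours in $T$. If $y$ exists, replace the part after $y$ by the final segment of a path in $\cT$ starting at such an out-neighbour. As $h\ge m_2$, we can use distinct vertices of $S$ and $T$ for distinct $P$. This yields an $(A_q,B_q)$-bundle $\cK'$ of size $m_2$.

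Call the vertices $x,y$ and the vertices used in $S\cup T$ \emph{special}. There are at most $4m_2$ of them. Let $W$ be the set of non-special vertices of $\cK'$ in $U\setminus(U_1\cup U_2)$. Every vertex of $W$ lies on a path of $\cK$, after $x$ and before $y$ where these exist. It has at least $2h$ neighbours in each of $S$ and $T$. Hence
\begin{equation}\label{W}
|N^+(w)\cap S|\ge h\quad\text{and}\quad|N^-(w)\cap T|\ge h\qquad\text{for all }w\in W.
\end{equation}

Now consider $i=1,\dots,q-1$ in turn, and discard the paths of $\cP_i$ which contain a special vertex. If $m_1$ of the others avoid $W$, let them form $\cQ_i$. If not, select $r:=\lfloor h/(2q)\rfloor$ of them which meet $W$. Note that $r\ge2\rho\ell$ and $r\ge6m_1$. For each selected path, choose an out-neighbour in $S$ of its first vertex in $W$, and an in-neighbour in $T$ of its last vertex in $W$. Since $m_2+qr\le h$, by~\eqref{W} we can make these choices distinct, non-special, and different from those made for smaller $i$. Let $S_i\subseteq S$ and $T_i\subseteq T$ be the chosen sets, and let $S_i'\subseteq S'$ correspond to $T_i$ via the paths of $\cT$.

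By (D2) there is a matching of size $3m_1$ from $S_i$ to $S_i'$. Each of its edges gives a walk from $A_i$ to $B_i$ consisting of three parts. The first part is a selected path up to its first vertex in $W$. The \emph{middle part} is the matching edge followed by a segment of a path in $\cT$, ending in $T_i$. The third part is a selected path from its last vertex in $W$ onwards. Parts of the same kind are disjoint, so every vertex lies on at most three of the walks. By Menger's theorem their union contains an $(A_i,B_i)$-bundle $\cQ_i$ of size $m_1$. It has no special vertex and at most $6m_1$ vertices in $W$.

Finally, let $\cQ_q$ consist of $m_1$ paths of $\cK'$ which avoid $W\cap V(\cQ_i)$ for all $i<q$. Then~\eqref{goal} holds. The paths of $\cK'$ and all the middle parts are pairwise disjoint and lie in $V(\cP_q)$, while the rest of each $\cQ_i$ lies in $V(\cP_i)$. So no load has increased.
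\end{proof}

The paths in a bundle may be arbitrarily long, which rules out a union bound over their vertices. The next lemma replaces it. A vertex \emph{$*$-covers} a family $\cF$ of sets \emph{with error $\beta$} if it has a $*$-neighbour in all but at most $\beta|\cF|$ members of $\cF$.

\begin{lemma}\label{cover}
For all $\alpha\in\N$ and $0<\beta<1$ there is $c\in\N$ with the following property. Let $\alpha(D)\le\alpha$, let $m\in\N$ and let $\cP$ be an $(A,B)$-bundle of size $cm$. Then there are an $(A,B)$-bundle $\cQ$ of size $m$ with $V(\cQ)\subseteq V(\cP)$ and at most $2\alpha$ families of at least $m$ sets each, such that
\begin{itemize}
\item[(i)] all these sets are pairwise disjoint, have size at most $\alpha$ and lie in $V(\cP)\setminus V(\cQ)$;
\item[(ii)] with at most $cm$ exceptions, every vertex of $\cQ$ $+$-covers one of the families and $-$-covers one of the families, with error $\beta$.
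\end{itemize}
\end{lemma}

\begin{proof}
We prove the statement for $+$-covering alone, with at most $\alpha$ families. Applying it a second time, to the resulting bundle with all edges reversed, gives the lemma.

Let $m_{\alpha+1}:=(\alpha+1)m$ and $m_j:=\lceil16/\beta\rceil m_{j+1}$ for $j\in[\alpha]$. Choose disjoint subfamilies $\cP_1,\dots,\cP_{\alpha+1}$ of $\cP$ with $|\cP_j|=2m_j$. We construct families $\cF_1,\cF_2,\dots$, and call a vertex \emph{good} once it $+$-covers one of them with error $\beta/2$. At stage $j$ we have
\begin{itemize}
\item a family $\cF_j$ of $m_j$ disjoint independent sets of size $j$;
\item a bundle $\cR_j$ inside $V(\cP_1\cup\dots\cup\cP_j)$ whose paths start in $A$ and whose last vertices are exactly those in $\bigcup\cF_j$. Each path of $\cR_j$ meets at most $j$ paths of $\cP$ and has at most $2j$ vertices which are not good.
\end{itemize}
For $j=1$, use the first vertices of $m_1$ paths of $\cP_1$.

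Given stage $j\le\alpha$, consider each $P\in\cP_{j+1}$. Let $x$ be its last vertex which has in-neighbours in at least $\beta m_j/4$ members of $\cF_j$. Reserve one such member for $P$, and replace the part of $P$ before $x$ by the path of $\cR_j$ ending at an in-neighbour of $x$ in this member. If there is no such vertex, let $x$ be the first vertex of $P$ and change nothing. Next let $y$ be the first vertex after $x$ for which at least $\beta m_j/4$ members of $\cF_j$ contain no neighbour of $y$. If $y$ exists, reserve one such member $I_P$ and cut the path off after $y$. Otherwise call $P$ \emph{complete} and let $y$ be its last vertex. Denote the resulting path by $P'$.

Since $4m_{j+1}\le\beta m_j/4$, all reserved members can be chosen distinct, and then the paths $P'$ are disjoint. Every vertex strictly between $x$ and $y$ $+$-covers $\cF_j$ with error $\beta/2$, so it is good.

If at least $m_{j+1}$ paths are complete, we stop. Otherwise take $m_{j+1}$ paths $P$ which are not complete. Let $\cF_{j+1}$ consist of their sets $I_P\cup\{y\}$. Let $\cR_{j+1}$ consist of their paths $P'$, together with the paths of $\cR_j$ which end in these sets $I_P$. This gives stage $j+1$.

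As $D$ has no independent set of size $\alpha+1$, we stop at some stage $j\le\alpha$. Let $\cQ$ consist of the paths $P'$ for $m$ complete paths $P$. All but at most $(2\alpha+2)m$ of its vertices are good. Every path of $\cP$ contains at most one vertex from the members of $\cF_1,\dots,\cF_j$, so $\cQ$ contains at most $(\alpha+1)m$ such vertices. Delete from each $\cF_i$ the members which meet $\cQ$ or were extended to a member of $\cF_{i+1}$. At most $2m_{i+1}\le m_i/2$ members are deleted. So (i) holds, and the errors at most double.
\end{proof}

\section{Frames}\label{frames}

Let $\alpha(D)\le\alpha$. A \emph{$(d,K,\beta)$-frame} in $D$ consists of a family $\cP$ of disjoint paths, a partition of $R:=V(D)\setminus V(\cP)$ into \emph{cells} of size at most $\alpha$, and non-empty sets $X^+,X^-\subseteq R$, with the following properties.
\begin{itemize}
\item[(F1)] $|\cP|,|X^+|,|X^-|\le Kd$.
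\item[(F2)] For each $*$, every vertex of $D$ has a \emph{$*$-level} in $[5]$, and $X^*$ is the set of vertices of $*$-level $1$. Every $v\notin X^*$ has a \emph{$*$-list}, consisting of $d$ of its $*$-neighbours which lie in distinct cells and have smaller $*$-level than $v$.
\item[(F3)] For all $x\in X^+$ and $y\in X^-$ there are $d$ paths $P\in\cP$, called \emph{$xy$-leaders}, each of which has $d$ \emph{partners}. These are paths $P'\in\cP\setminus\{P\}$ for which $xPP'y$ is a walk.
\item[(F4)] There are at most $K$ families of at least $d$ cells each such that, with at most $Kd$ \emph{exceptional} vertices, every vertex in $V(\cP)$ $+$-covers one of them and $-$-covers one of them, with error $\beta$.
\end{itemize}

\begin{lemma}\label{frame}
For all $\alpha\in\N$ and $0<\beta<1$ there is an integer $K\ge\alpha$ such that, for every $d\in\N$, every $Kd$-connected digraph $D$ with $\alpha(D)\le\alpha$ has a $(d,K,\beta)$-frame.
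\end{lemma}

\begin{proof}
We choose the constants in the following order. Let $\eta:=\theta/32$ and let $q$ be given by Lemma~\ref{hubs}. Let $c_1:=c(\alpha,2q)$ be given by Lemma~\ref{separate} and $c_2$ by Lemma~\ref{cover}. Put
\[c:=c_1c_2,\qquad M:=96\alpha+32/\theta,\qquad\rho:=\min\{\eta,\gamma/(16cM)\},\]
and let $\delta$ be given by Lemma~\ref{hubs}. Let $d_1:=\alpha d$ and $N:=C_1d$, where $C_1$ is an integer which is large in terms of all previous constants. Finally, let $K$ be large in terms of $C_1$.

\step{1}{Choosing the regions to be joined.}

Take $\mu^+,\mu^-$ from Lemma~\ref{measure}, and let $E^*$ be the set of vertices $v$ with $\mu^*(N^*(v))<1/(4\alpha)$. So $|E^*|<N$. Put each vertex $v$ into a set $X$ independently with probability $N\max\{\mu^+(v),\mu^-(v)\}$. Let $G^*$ be the set of vertices of $D$ with at least $\theta N/2$ $*$-neighbours in $X$. We have $\mathbb E|X|\le2N$, and a vertex $v$ with $\mu^*(N^*(v))\ge\theta$ lies outside $G^*$ with probability at most $e^{-\theta N/8}$. By Markov's inequality and Lemma~\ref{measure}(ii), we can fix $X$ such that
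\begin{equation}\label{X}
|X|\le4N\qquad\text{and}\qquad\mu^*(G^*)\ge1-1/(32\alpha)\quad\text{for both }*.
\end{equation}
In particular $|X|\ge\theta N/2$. Apply Lemma~\ref{hubs} to $X$. We obtain clusters of a size $\ell$ with $\delta\theta N/2\le\ell\le4N$, including $A_1,\dots,A_q,B_1,\dots,B_q$. Fix any $\rho$-dense pair $(Y,Y')$ of clusters.

\step{2}{Finding disjoint bundles.}

By Menger's theorem, for each $i\in[q]$ there are an $(A_i,Y)$-bundle and a $(Y',B_i)$-bundle of size $\ell$. Apply Lemma~\ref{separate} to these $2q$ bundles with $U=V(D)$, and then apply Lemma~\ref{cover} to each resulting bundle. We obtain $2q$ pairwise disjoint bundles of size $m_0:=\lfloor\ell/c\rfloor$, joining the same pairs of clusters. We also obtain at most $4q\alpha$ families of at least $m_0\ge d$ sets each. All these sets are disjoint from each other and from the bundles. At most $2q\ell$ vertices are exceptions in the sense of Lemma~\ref{cover}(ii).

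Arrange the paths into $m_0$ \emph{units}, each containing one path from every bundle.

\step{3}{Selecting units which leave every vertex enough neighbours.}

Form $M$ disjoint groups of $m_1:=\lfloor m_0/M\rfloor\ge\ell/(2cM)$ units each, and let $W_g$ be the vertex set of the $g$th group. For each $*$ and $g$ define
\begin{align*}
S_g^*&:=\{v\in E^*:|N^*(v)\setminus(E^*\cup W_g)|<d_1\},\\
T_g^*&:=\{v\in S_g^*:|(N^*(v)\cap E^*)\setminus(S_g^*\cup W_g)|<d_1\}.
\end{align*}
Every vertex has at least $N+2d_1$ $*$-neighbours. Hence $S_1^*,\dots,S_M^*$ are pairwise disjoint.

For each $*$, fewer than $16\alpha$ groups satisfy $|T_g^*|\ge d_1$. To see this, suppose that $b:=16\alpha$ groups do. Choose $Z_g\subseteq T_g^*$ of size $d_1$ for each of them, and let $Z$ be the union of these sets. Then $Z$ spans at least $(bd_1)^2/(4\alpha)=4bd_1^2$ edges. But a vertex of $Z_g$ has at most $2d_1+|Z\cap W_g|$ $*$-neighbours in $Z$. Summing over $Z$ gives at most $3bd_1^2$ edges, a contradiction.

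By the choice of $M$, there is therefore a group $g$ such that for both $*$,
\begin{equation}\label{group}
|T_g^*|<d_1,\qquad\mu^*(W_g)\le1/(32\alpha),\qquad|W_g\cap X|\le\theta N/8.
\end{equation}
We deal with $T_g^*$ by the rounding argument of Beck and Fiala~\cite{BF}. For each $*$ and each $v\in T_g^*$, mark $2d_1$ $*$-neighbours of $v$ outside $E^*$. Counting them in each unit of the group defines a linear function on $[0,1]^{m_1}$. Together with the sum of the coordinates, this gives fewer than $2d_1$ linear functions. Consider the polytope of points at which they all take the same values as at $(1/2,\dots,1/2)$. An extreme point of it has fewer than $2d_1$ non-integer coordinates. Keep the units whose coordinate at this point is $1$, and let $\cP$ consist of their paths. The number $m$ of kept units satisfies $m\ge m_1/2-2d_1\ge\ell/(8cM)$. Thus
\begin{equation}\label{m}
\rho\ell\le\gamma m/2\qquad\text{and}\qquad\gamma^2m\ge d.
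\end{equation}
Moreover, each $v\in T_g^*$ has at least $d_1$ of its marked neighbours in $R:=V(D)\setminus V(\cP)$.

\step{4}{Checking (F1)--(F4).}

The cells are the sets from Step~2 together with the remaining vertices of $R$ as singletons. Let $X^+$ consist of those $x\in X\cap R$ which, for some $i$, have at least $\gamma m$ out-neighbours among the first vertices of the kept paths of the $(A_i,Y)$-bundle. Define $X^-$ in the same way, using in-neighbours among the last vertices of the kept paths of the $(Y',B_i)$-bundle. Then (F1) and (F4) hold. By Lemma~\ref{hubs}, (D1), \eqref{group} and~\eqref{m},
\[|X\setminus X^*|\le\eta|X|+\rho|X|+\theta N/8\le3\theta N/8.\]

For (F2), fix $*$ and consider the sets
\[L_1:=X^*,\quad L_2:=G^*,\quad L_3:=V(D)\setminus E^*,\quad L_4:=(E^*\setminus S_g^*)\cup T_g^*,\quad L_5:=S_g^*\setminus T_g^*.\]
They cover $V(D)$. Each vertex of $L_2$ has at least $\theta N/8$ $*$-neighbours in $L_1\subseteq R$. By~\eqref{X} and~\eqref{group}, the $*$-neighbours in $L_2\cap R$ of a vertex of $L_3$ have $\mu^*$-measure at least $1/(8\alpha)$, so there are at least $N/(8\alpha)$ of them. By Step~3, each vertex of $L_4$ has at least $d_1$ $*$-neighbours in $L_3\cap R$, and each vertex of $L_5$ has at least $d_1$ in $L_4\cap R$. In every case there are at least $\alpha d$ such neighbours, and they meet at least $d$ cells. So (F2) holds if the $*$-level of $v$ is the least $j$ with $v\in L_j$.

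For (F3), let $x\in X^+$ and $y\in X^-$. At least $\gamma m$ kept paths of one $(A_i,Y)$-bundle start in $N^+(x)$. At least $\gamma m$ kept paths of one $(Y',B_j)$-bundle end in $N^-(y)$. By (D1) for $(Y,Y')$ and~\eqref{m}, at least $\gamma m/2\ge d$ of the former paths have a last vertex which sends edges to the first vertices of at least $\gamma^2m\ge d$ of the latter.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{bip}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda:=\lceil6/\varepsilon\rceil$ and $\beta:=1/(32\Lambda)$, and let $K$ be given by Lemma~\ref{frame}. Let $\lambda$ be an integer which is large in terms of $\alpha$ and $\varepsilon$. Put $d:=\lambda\Lambda s$ and $C:=3K\lambda\Lambda$. Implicit constants below depend only on $\alpha$ and $\varepsilon$, and not on $\lambda$.

Fix a $(3d,K,\beta)$-frame, and let $Q:=Q_1\cup\dots\cup Q_t$. An \emph{object} is a cell or a path of the frame which avoids $Q$ and has at most $n/d$ vertices. As $n/d\ge\alpha$, at most $s\le d$ cells and at most $2d$ paths fail to be objects. So we can shorten every list to $d$ vertices lying in objects. Similarly, in (F3) we can retain $d$ leaders with $d$ partners each, all of which are objects. In particular, by (F2) and (F3),
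\begin{equation}\label{objects}
\text{every vertex of $D$ has $*$-neighbours in at least $d$ objects, for both $*$.}
\end{equation}
Let $R'$ be the union of the cells which are objects. For each $*$, fix a $*$-ordering of $R'$ and of the vertex set of each path of the frame.

For each $k$, let $t_k$ be the number of indices $i$ with $k_i=k$, and create $\Lambda t_k$ \emph{bins} of \emph{weight} $k$. The total weight is $\Lambda s$. Place the objects into bins independently, choosing each bin with probability proportional to its weight. We identify a bin with the union of its objects. By Chernoff's bound, we have the following.
\begin{itemize}
\item[(B)] Fix $r$ objects and a set of bins of total weight $w$. With probability at least $1-e^{-\lambda wr/(8d)}$, these bins receive more than $\lambda wr/(2d)$ of these objects.
\end{itemize}
A bin $W$ of weight $k$ is \emph{successful} if $D[W]$ is $k$-connected, $|W|\le2kn/(\Lambda s)$, and all but at most $\varepsilon n/4$ vertices of $D$ are $k$-attached to $W$.

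\claim{1}{A bin $W$ of weight $k$ is successful with probability at least $1-e^{-\lambda k/10}$.}

Each object lies in $W$ with probability $p:=k/(\Lambda s)=\lambda k/d$. Write $\pi:=e^{-\lambda k/8}$. By (B), any $d$ given objects include more than $k$ in $W$ with probability at least $1-\pi$. This remains true if we condition on some objects lying in $W$. In particular, $|W|\le k$ has probability at most $\pi$. Since objects have at most $n/d$ vertices, Chernoff's bound shows that $|W|>2pn$ has probability at most $\pi$. By~\eqref{objects} and Markov's inequality, the condition on attached vertices fails with probability at most $8\pi/\varepsilon$.

For the connectivity, call a vertex a \emph{$*$-seed} if it is among the first $4\alpha^2d$ vertices in the $*$-ordering of $R'$, or among the first $4\alpha k$ vertices in the $*$-ordering of a path of the frame. A \emph{$*$-chain} is a sequence which starts at a $*$-seed and in which each further vertex belongs to the $*$-list of its predecessor. It has at most five terms. Consider the following events.
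\begin{itemize}
\item[(a)] For both $*$, each vertex of $W\cap R'$ which is not a $*$-seed has at least $k$ earlier $*$-neighbours in $W\cap R'$.
\item[(b)] For both $*$, whenever a $*$-chain lies in $W$ and ends outside $X^*$, the $*$-list of its last vertex has at least $k$ members in $W$.
\item[(c)] For all $x\in X^+\cap W$ and $y\in X^-\cap W$, at least $k$ of the $xy$-leaders lie in $W$, and each of these has at least $k$ partners in $W$.
\end{itemize}
For $r>4\alpha^2d$, the $r$th vertex of $R'$ has earlier $*$-neighbours in at least $r/(4\alpha^2)$ objects. So (a) fails with probability at most
\[2\sum_{r>4\alpha^2d}pe^{-pr/(32\alpha^2)}\le64\alpha^2\pi.\]
By (F1), the expected number of $*$-seeds in $W$ is $O(\lambda k^2)$. Given that a chain lies in $W$, the expected number of ways to extend it by one vertex within $W$ is at most $pd+4\le2\lambda k$. So (b) fails with probability $O((\lambda k)^6\pi)$. The expected number of pairs $x,y$ in (c) is $O((\lambda k)^2)$, and each such pair fails with probability at most $(1+\lambda k)\pi$. Altogether the failure probabilities sum to $O((\lambda k)^6\pi)$, which is at most $e^{-\lambda k/10}$.

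Suppose that (a)--(c) hold. Let $F$ be a set of fewer than $k$ vertices, and let $u,v\in W\setminus F$. A vertex on a path in $W$ which is not a $+$-seed has at least $k$ out-neighbours which are earlier in the $+$-ordering of this path. Together with (a), this lets us walk in $W\setminus F$ from $u$ to a $+$-seed. By (b) we can continue to some $x\in X^+$. Symmetrically, there is a walk in $W\setminus F$ from some $y\in X^-$ to $v$. By (c), $W\setminus F$ contains an $xy$-leader and one of its partners. So it contains a walk from $u$ to $v$. This proves Claim~1.

\claim{2}{With probability at least $2/3$ there are distinct successful bins $W_1,\dots,W_t$ such that $W_i$ has weight $k_i$ and every vertex of $Q_i$ is $k_i$-attached to $W_i$.}

Fix $k$ with $t_k\ge1$. By Claim~1 and Markov's inequality, the probability that more than $t_k$ bins of weight $k$ are unsuccessful is at most $\Lambda e^{-\lambda k/10}$.

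Call a bin \emph{$*$-poor} for a vertex $v$ if the number of $*$-neighbours of $v$ in it is less than its weight. Let $j:=\lfloor t_k/k\rfloor+1$. By~\eqref{objects} and (B), the probability that at least $j$ bins of weight $k$ are $*$-poor for a given $v$ is at most
\[\binom{\Lambda t_k}{j}e^{-\lambda kj/8}\le\big(e\Lambda ke^{-\lambda k/8}\big)^j\le e^{-\lambda kj/10}\le e^{-\lambda(k+t_k)/20}.\]
We apply this to both signs and to the at most $kt_k$ vertices in the sets $Q_i$ with $k_i=k$. Since $\lambda$ is large,
\[\sum_{k:\,t_k\ge1}\Big(\Lambda e^{-\lambda k/10}+2kt_ke^{-\lambda(k+t_k)/20}\Big)\le\frac13.\]
Suppose that none of these events occurs. For each $i$ with $k_i=k$, at most $t_k+2k(j-1)\le3t_k$ of the $\Lambda t_k$ bins of weight $k$ are then unsuitable as $W_i$. So the $W_i$ can be chosen greedily. This proves Claim~2.

\claim{3}{With probability at least $2/3$, for every vertex $v$ and both $*$, the bins which are $*$-poor for $v$ have total weight less than $s/4$.}

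There are at most $2^{\Lambda s}$ sets of bins. If a set of total weight $w$ consists of bins which are $*$-poor for $v$, then it contains fewer than $w$ $*$-neighbours of $v$. So if $v$ has $*$-neighbours in $r\ge d$ objects, then by (B) the assertion fails for $v$ and $*$ with probability at most $2^{\Lambda s}e^{-\lambda sr/(32d)}$.

We sum this over $R$ and the exceptional vertices from (F4). For the vertices of $R'$ beyond position $4\alpha^2d$ we use the $*$-ordering, as in Claim~1. For the other $O(d)$ vertices we use~\eqref{objects}. The sum is $O(d\,2^{\Lambda s}e^{-\lambda s/32})$, which is at most $1/6$.

Now consider a family from (F4), with $f\ge3d$ cells. At least $f/2$ of them are objects. By (B), with probability at least $5/6$ the following holds for every such family: each set of bins of total weight $w\ge s/4$ receives at least $\lambda wf/(4d)$ of its cells. Note that $\beta f\le\lambda wf/(8d)$. So a vertex which $*$-covers the family has at least $\lambda wf/(8d)\ge w$ $*$-neighbours in these bins, and they cannot all be $*$-poor for it. This proves Claim~3.

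\medskip

Fix an outcome as in Claims~2 and~3, and put $W_i':=W_i\cup Q_i$. These sets are disjoint, each $D[W_i']$ is $k_i$-connected, and
\[|W_i'|\le3k_in/(\Lambda s)\le\varepsilon k_in/(2s).\]
Hence $b_i:=n_i-|W_i'|\ge\varepsilon k_in/(2s)$. Let $L$ be the set of vertices outside all the $W_i'$, so that $|L|=\sum_ib_i$. We wish to distribute $L$ so that each $W_i'$ receives $b_i$ vertices which are $k_i$-attached to $W_i$. By Hall's theorem, it suffices to check for each non-empty $I\subseteq[t]$ that at least $\sum_{i\in I}b_i$ vertices of $L$ are $k_i$-attached to $W_i$ for some $i\in I$.

If $\sum_{i\in I}k_i\ge s/2$, then by Claim~3 all vertices of $L$ have this property. Otherwise $\sum_{i\notin I}b_i\ge\varepsilon n/4$, and so $\sum_{i\in I}b_i\le|L|-\varepsilon n/4$. In this case any single $i\in I$ suffices, because $W_i$ is successful. The resulting partition satisfies (i), and (ii) follows from Claim~3.
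\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
Let $K$ be given by Lemma~\ref{frame} for $\beta=1/8$. Let $\lambda$ be an integer which is large in terms of $\alpha$, and put $d:=\lambda k$ and $C:=K\lambda$. Fix a $(d,K,1/8)$-frame and, for each $*$, a $*$-ordering of $R$.

We first provide connections of both parities. For each pair $x\in X^+$, $y\in X^-$ we greedily choose $\lfloor d/4\rfloor$ pairwise disjoint triples $(P_1,P_2,P_3)$ of paths of the frame. At each step at least $2\alpha+1$ of the $xy$-leaders are unused, so $\alpha+1$ of these have lengths of the same parity. Among them are $P_1$ and $P_2$ such that the last vertex of $P_1$ sends an edge to the last vertex $z$ of $P_2$. Let $P_3\neq P_1$ be an unused partner of $P_2$. Then $P_2P_3$ and $P_1zP_3$ are paths from $N^+(x)$ to $N^-(y)$ whose lengths have different parities.

Colour each cell red or blue uniformly at random. For each path of the frame, choose uniformly among its two monochromatic and its two alternating colourings. All choices are independent.

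Let $Z^*$ be the smallest set which contains the exceptional vertices from (F4) and the first $4\alpha^2d$ vertices in the $*$-ordering of $R$, and which contains the $*$-list of each of its vertices outside $X^*$. Then $|Z^*|\le5(K+4\alpha^2)d^5$. With positive probability all of the following hold, for both $*$.
\begin{itemize}
\item[(a)] The $*$-list of each vertex in $Z^*\setminus X^*$ has at least $k$ vertices of each colour.
\item[(b)] Each vertex in $R\setminus Z^*$ has at least $k$ earlier $*$-neighbours of each colour in $R$.
\item[(c)] In each family from (F4), each colour appears on at least a quarter of the cells.
\item[(d)] For all $x\in X^+$ and $y\in X^-$, and for each of the following six types, there are $k$ disjoint paths of this type from $N^+(x)$ to $N^-(y)$: red, blue, and alternating with given colours at the first and last vertex.
\end{itemize}
Indeed, the failure probability is at most $2e^{-d/16}$ for each list in (a) and each family in (c). It is at most $2e^{-r/(64\alpha^2)}$ for the vertex in position $r>4\alpha^2d$ in (b). In (d), each triple supplies a path of a given type with probability at least $4^{-3}$, independently of the other triples for $x,y$. The total failure probability is thus at most $d^5e^{-\Omega(d)}$ times a constant depending on $\alpha$, which is less than $1$.

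Fix such a colouring and let $V_1,V_2$ be its colour classes. By (c), both have more than $k$ vertices. Also by (c), each non-exceptional vertex on a path of the frame has at least $d/8\ge k$ $*$-neighbours of each colour in $R$.

Let $|F|<k$ and $u,v\notin F$. Starting at $u$, we can walk to $R\cup Z^+$, then to $Z^+$ by (b), and then to some $x\in X^+$ by (a). At each step we can avoid $F$ and choose the colour of the next vertex. Walking backwards from $v$ in the same way, we reach some $y\in X^-$. If $u$ and $v$ have the same colour, we can make both walks monochromatic, and by (d) we can join them by a path of this colour avoiding $F$. For arbitrary $u$ and $v$ we can make both walks alternating, and by (d) we can join them into one alternating walk avoiding $F$. So $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are $k$-connected.
\end{proof}

\section{Non-separating subdivisions}

\begin{proof}[Proof of Theorem~\ref{subd}]
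Let $u_1v_1,\dots,u_mv_m$ be the edges of $H$ and let $B:=\phi(V(H))$. Greedily choose $2m$ distinct vertices $x_i\in N^+(\phi(u_i))$ and $y_i\in N^-(\phi(v_i))$ outside $B$. For $i\in[m]$ put $Q_i:=\{x_i,y_i\}$ and $k_i:=2$. Put $t:=m+1$, $Q_t:=B$ and $k_t:=k+h+2m$. Then $s=k+h+4m$ and $k_t\ge s/2$. For large $C$ we can apply Theorem~\ref{main} with $\varepsilon=1/2$, where each $n_i$ is obtained by rounding $k_in/s$ up or down.

For each $i\in[m]$, the digraph $D[V_i]$ contains a path from $x_i$ to $y_i$. These paths, extended to $\phi(u_i)$ and $\phi(v_i)$, form together with $B$ a subdivision $H^*$ with the required branch vertices. The set $V_t\setminus B$ is disjoint from $H^*$ and induces a $k$-connected digraph. By Theorem~\ref{main}(ii), every vertex of $D$ is $k_t$-attached to $V_t$, and hence $k$-attached to $V_t\setminus B$. Therefore $D-V(H^*)$ is $k$-connected.
\end{proof}

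\end{document}
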